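\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tilt}{\operatorname{tilt}}
\newcommand{\pd}{\operatorname{proj.dim}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\Lotimes}{\otimes^{\mathbb L}_\Lambda}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Scal}{\mathcal S}
\newcommand{\s}{\mathfrak s}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Tilting modules without mutation]{Tilting modules for the Auslander algebra of $K[x]/(x^n)$ without mutation}
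\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Geuenich's theorem that the tilting poset of the Auslander algebra of $K[x]/(x^n)$ is the interval of rational permutation braids. It works over any field and recovers the classification of classical tilting modules along the way.
\end{abstract}

\maketitle

\section{Introduction}

This note contains a direct proof of the classification of tilting modules over the Auslander algebra $\Lambda_n$ of $K[x]/(x^n)$.

\medskip

Br\"ustle, Hille, Ringel and R\"ohrle \cite{BHRR} showed that $\Lambda_n$ has $n!$ basic tilting modules of projective dimension at most one. Tsujioka, Iyama and Zhang (see \cite{IZ}) realized them as ideals $I_w$ indexed by the symmetric group $\Scal_n$. Geuenich \cite{Geu} then removed the bound on the projective dimension:

\begin{theorem*}[Corollary~\ref{cor:modules}]
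Up to isomorphism, a $\Lambda_n$-module is basic tilting if and only if it equals $I_v\otimes_{\Lambda_n}I_w$ for some $v,w\in\Scal_n$.
\end{theorem*}

He also found the partial order. Write $\ul w$ for the positive braid that lifts a reduced expression of $w\in\Scal_n$. Let $w_0$ be the longest permutation and put $w_\pm:=\ul{w_0}^{\pm1}$. Order the braid group by declaring $x\le_R y$ when $x^{-1}y$ is a positive braid. The interval $[w_-,w_+]_R$ consists of the \emph{rational permutation braids} $\ul v\,\ul w^{-1}$.

\begin{theorem*}[Corollary~\ref{cor:poset}]
The following map is an isomorphism of posets:
\[
 [w_-,w_+]_R\longrightarrow\tilt\Lambda_n,\qquad
 \ul v\,\ul w^{-1}\longmapsto I_w\otimes_{\Lambda_n}I_{v^{-1}w_0}.
\]
\end{theorem*}

The proof in \cite{Geu} starts from the classical case. It obtains finiteness from Voigt's lemma and explores the Hasse diagram with the mutation theory of Happel and Unger. It also needs meets from $\tau$-tilting theory and the identification of the full twist with the injective cogenerator. Sauter \cite{Sau} went on to classify all tilting complexes, using silting reduction, the $\tau$-tilting finiteness of $\Lambda_n$ and the classification of Aihara and Mizuno \cite{AM} for preprojective algebras.

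\medskip

None of these tools is used here. Once the braid group acts on the derived category, two short arguments remain. An induction on length shows that the tilting order between positive braids is divisibility (Theorem~\ref{thm:order}). Dividing a non-projective tilting module by the longest possible $I_w$ lowers its projective dimension (Lemma~\ref{lem:reduction}). As the global dimension is at most two, two divisions reach $\Lambda_n$.

\medskip

Both arguments have predecessors. The first adapts the rank-two induction in \cite[Lemma~6.4]{AM} and \cite[\S\,8]{Geu}. There it proves injectivity and has to be supplied with paths of mutations. Running it on inequalities instead of equalities makes the paths unnecessary. Related proofs of faithfulness are due to Brav and Thomas \cite{BT} and to Hirano and Wemyss \cite{HiW}. The second takes from \cite[\S\,2]{AM} the idea of shortening a complex by an extremal two-term object, which is also central to the work of Hara and Wemyss \cite{HaW}. In our setting it is enough to follow one simple module.

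The facts in \S\S\,\ref{sec:algebra}--\ref{sec:action} and Proposition~\ref{prop:ideals} are known from \cite{IZ}, which builds on \cite{IR,BIRS}, and from \cite[\S\,6]{Geu}. We prove them too, so that no part of the argument rests on an earlier classification.

\section{Notation and terminology}

Let $K$ be any field and $\Lambda$ a basic finite-dimensional $K$-algebra of finite global dimension. Modules are finite-dimensional right modules and ideals are two-sided. A module $M$ is \emph{self-orthogonal} if $\Ext^q_\Lambda(M,M)=0$ for all $q>0$.

\medskip

We write $\Dcal$ for the bounded derived category of modules and $\Dcal^{\le m}$ for the complexes without cohomology in degrees above $m$. For arbitrary $X,Y\in\Dcal$ we put
\[
 X\ge Y\quad:\Leftrightarrow\quad\Hom_\Dcal(X,Y[q])=0\ \text{ for all }q>0.
\]
Thus $\Lambda\ge Y$ means $Y\in\Dcal^{\le0}$.

\section{Background on tilting theory}

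We need two standard theorems and three easy observations.

\medskip

An object $T\in\Dcal$ is \emph{tilting} if $\Hom_\Dcal(T,T[q])=0$ for $q\ne0$ and $T$ generates $\Dcal$ as a thick subcategory. Triangle autoequivalences preserve this property, the property of being basic and the relation $\ge$. By \cite[Theorem~2.11]{AI}, the relation $\ge$ is a partial order on the isomorphism classes of basic tilting objects. Those represented by modules form the poset $\tilt\Lambda$.

\begin{theorem}[\cite{Hap}]\label{thm:happel}
Let $T$ be a $\Lambda$-bimodule which is tilting as a right module. If left multiplication $\Lambda\to\End_\Lambda(T)$ is bijective, then $-\Lotimes T$ is a triangle autoequivalence of $\Dcal$.
\end{theorem}

\begin{lemma}\label{lem:projinj}
Let $T\in\tilt\Lambda$. Every indecomposable projective-injective module $P$ is a summand of $T$. If $T$ is projective, then $T\cong\Lambda$.
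\end{lemma}

\begin{proof}
The module $T\oplus P$ is tilting and $T\ge T\oplus P\ge T$. If $T$ is projective, then $T\ge\Lambda\ge T$. In both cases use antisymmetry.
\end{proof}

\begin{lemma}\label{lem:top}
Let $M$ be self-orthogonal with $\pd M\le d$, where $d\ge1$, and let $S$ be simple. Then $\Hom_\Lambda(M,S)=0$ or $\Ext^d_\Lambda(M,S)=0$.
\end{lemma}

\begin{proof}
The functor $\Ext^d_\Lambda(M,-)$ is right exact and vanishes on $M$, hence on all quotients of $M$.
\end{proof}

\begin{lemma}\label{lem:ideal}
Let $J$ be an ideal and $X\in\Dcal^{\le0}$. Then $J\ge X$ if and only if $\Hom_\Dcal(\Lambda/J,X[q])=0$ for all $q\ge2$.
\end{lemma}

\begin{proof}
Since $\Lambda\ge X$, the sequence $0\to J\to\Lambda\to\Lambda/J\to0$ gives $\Hom_\Dcal(J,X[q])\cong\Hom_\Dcal(\Lambda/J,X[q+1])$ for $q\ge1$.
\end{proof}

\section{The Auslander algebra of \texorpdfstring{$K[x]/(x^n)$}{K[x]/(x\^{}n)}}\label{sec:algebra}

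For the rest of the note $\Lambda=\Lambda_n$. Its quiver has vertices $1,\dots,n$ and arrows $\alpha_i\colon i\to i+1$ and $\beta_{i+1}\colon i+1\to i$ for $1\le i<n$. Paths are composed from left to right. The relations are
\[
 \alpha_i\beta_{i+1}=\beta_i\alpha_{i-1}\qquad(1\le i<n),
\]
where $e_0$, $\alpha_0$ and $\beta_1$ are read as zero. The ideals $I_i:=\Lambda(1-e_i)\Lambda$ are idempotent. The one-dimensional bimodules $S_i:=\Lambda/I_i$ with $1\le i\le n$ are the simple modules on either side.

\medskip

We use the following basic properties (see \cite[\S\S\,2--3]{IZ}). We have $\gldim\Lambda\le2$, so every ideal has projective dimension at most one. The module $e_n\Lambda$ is injective. For $1\le i<n$ the almost split sequence that starts and ends in $K[x]/(x^i)$ induces a projective resolution
\begin{equation}\label{eq:res}
 0\to e_i\Lambda
 \xrightarrow{\left(\begin{smallmatrix}\alpha_{i-1}\\ \beta_{i+1}\end{smallmatrix}\right)}
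 e_{i-1}\Lambda\oplus e_{i+1}\Lambda
 \xrightarrow{\left(\begin{smallmatrix}-\beta_i&\alpha_i\end{smallmatrix}\right)}
 e_i\Lambda\to S_i\to0.
\end{equation}
Its $\Lambda$-dual is the corresponding resolution of the left module $S_i$. In particular, $\Hom_\Lambda(S_i,\Lambda)=0=\Ext^1_\Lambda(S_i,\Lambda)$.

\begin{lemma}\label{lem:descent}
For $1\le i<n$ and every module $M$,
\[
 I_i\ge M\quad\Leftrightarrow\quad MI_i=M\quad\Leftrightarrow\quad\Hom_\Lambda(M,S_i)=0.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ideal} the first condition says $\Ext^2_\Lambda(S_i,M)=0$. From \eqref{eq:res} we read off
\[
 \Ext^2_\Lambda(S_i,M)\cong Me_i/(M\alpha_{i-1}+M\beta_{i+1})\cong M/MI_i.
\]
This is the largest quotient of $M$ that is a sum of copies of $S_i$.
\end{proof}

\begin{lemma}\label{lem:equivalence}
For $1\le i<n$ the functor $-\Lotimes I_i$ is an autoequivalence of $\Dcal$.
\end{lemma}

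\begin{proof}
As $I_i^2=I_i$, Lemma~\ref{lem:descent} gives $I_i\ge I_i$ and $\Hom_\Lambda(I_i,S_i)=0$. We have $I_i=(1-e_i)\Lambda\oplus e_iI_i$, and $e_iI_i$ is the cokernel of the first map in~\eqref{eq:res}. So the thick subcategory generated by $I_i$ contains $\Lambda$, and $I_i$ is tilting. Left multiplication is the composite
\[
 \Lambda=\Hom_\Lambda(\Lambda,\Lambda)\longrightarrow\Hom_\Lambda(I_i,\Lambda)=\End_\Lambda(I_i),
\]
which is bijective because $\Hom_\Lambda(S_i,\Lambda)=0=\Ext^1_\Lambda(S_i,\Lambda)$. Now Theorem~\ref{thm:happel} applies.
\end{proof}

\section{The braid group action}\label{sec:action}

In this section we check that the functors $-\Lotimes I_i$ satisfy the braid relations. All indices of ideals lie in $\{1,\dots,n-1\}$.

\begin{lemma}\label{lem:chain}
Suppose that the products $J_k:=I_{i_1}\cdots I_{i_k}$ form a strictly descending chain $\Lambda=J_0\supsetneq J_1\supsetneq\dots\supsetneq J_\ell$. Then
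\[
 I_{i_1}\Lotimes\cdots\Lotimes I_{i_\ell}\cong J_\ell
\]
in the derived category of bimodules.
\end{lemma}

\begin{proof}
Put $J:=J_{\ell-1}$ and $i:=i_\ell$. By induction and Lemma~\ref{lem:equivalence}, $J$ is the image of $\Lambda$ under an autoequivalence, so it is self-orthogonal. Since $JI_i\ne J$, we have $\Hom_\Lambda(J,S_i)\ne0$. As $\pd J\le1$, Lemma~\ref{lem:top} shows that $\Ext^q_\Lambda(J,S_i)=0$ for all $q>0$. These spaces are dual to $\Tor_q^\Lambda(J,S_i)$. Tensoring $J$ with $0\to I_i\to\Lambda\to S_i\to0$ therefore yields $J\Lotimes I_i\cong JI_i$.
\end{proof}

Let $J_{ij}$ be the ideal generated by all $e_k$ with $k\notin\{i,j\}$.

\begin{lemma}\label{lem:ranktwo}
We have
\begin{align*}
 &\Lambda\supsetneq I_i\supsetneq I_iI_j=J_{ij}&&\text{if }|i-j|>1,\\
 &\Lambda\supsetneq I_i\supsetneq I_iI_j\supsetneq I_iI_jI_i=J_{ij}&&\text{if }|i-j|=1.
\end{align*}
\end{lemma}

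\begin{proof}
The ideal $J_{ij}$ is idempotent and lies in $I_i$ and $I_j$. So it lies in all these products, and we may compute in $\Lambda/J_{ij}$. In the first case this algebra is $Ke_i\times Ke_j$, and $I_i$, $I_iI_j$ become $Ke_j$, $0$. In the second case it has a basis $e_i,e_j,a,b$ with arrows $a\colon i\to j$ and $b\colon j\to i$, and $ab=ba=0$. The ideals $I_i$, $I_iI_j$, $I_iI_jI_i$ become $Ke_j+Ka+Kb$, $Kb$, $0$.
\end{proof}

Let $\Bcal$ be the braid group on $n$ strands, with standard generators $\s_1,\dots,\s_{n-1}$. Its defining relations are $\s_{ij}=\s_{ji}$, where
\[
 \s_{ij}:=\begin{cases}
 \s_i&\text{if }i=j,\\
 \s_i\s_j&\text{if }|i-j|>1,\\
 \s_i\s_j\s_i&\text{if }|i-j|=1.
 \end{cases}
\]
The generators span the submonoid $\Bcal_+$ of positive braids, on which the word length $\ell$ is additive. We use the partial orders
\[
 x\le_L y\ :\Leftrightarrow\ yx^{-1}\in\Bcal_+,\qquad
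 x\le_R y\ :\Leftrightarrow\ x^{-1}y\in\Bcal_+.
\]

\begin{proposition}\label{prop:action}
The rule $X\cdot\s_i:=X\Lotimes I_i$ defines a right action of $\Bcal$ on the isomorphism classes in $\Dcal$. Every braid acts through a triangle autoequivalence, and positive braids preserve each $\Dcal^{\le m}$. Moreover, $\Lambda\cdot\s_{ij}\cong J_{ij}$.
\end{proposition}

\begin{proof}
The generators act invertibly by Lemma~\ref{lem:equivalence}. By Lemmata~\ref{lem:chain} and~\ref{lem:ranktwo}, both words $\s_{ij}$ and $\s_{ji}$ act as $-\Lotimes J_{ij}$. Finally, the derived tensor product with a bimodule preserves $\Dcal^{\le m}$.
\end{proof}

\section{Tilting complexes}

Each braid $x$ determines a basic tilting complex $T_x:=\Lambda\cdot x$. Here we determine the order between these complexes for positive braids. Note that $T_x\cdot y=T_{xy}$ and $T_{\s_i}=I_i$, and that
\begin{equation}\label{eq:cohomology}
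 \Hom_\Dcal(T_x,X[q])\cong H^q(X\cdot x^{-1})\qquad\text{for all }X\in\Dcal.
\end{equation}

\begin{lemma}\label{lem:divisors}
Let $X\in\Dcal$.
\begin{enumerate}
\item[(a)] If $x\le_L y$ and $T_y\ge X$, then $T_x\ge X$. In particular, $x\le_L y$ implies $T_x\ge T_y$.
\item[(b)] If $I_i\ge X$ and $I_j\ge X$, then $T_{\s_{ij}}\ge X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:cohomology} we have $X\cdot y^{-1}\in\Dcal^{\le0}$. Acting with the positive braid $yx^{-1}$ gives $X\cdot x^{-1}\in\Dcal^{\le0}$.

(b) By (a) we have $X\in\Dcal^{\le0}$. Lemma~\ref{lem:ideal} shows that $\Hom_\Dcal(-,X[q])$ vanishes on $S_i$ and $S_j$ for all $q\ge2$. It then vanishes on $\Lambda/J_{ij}$, which has no other composition factors. The same lemma gives $J_{ij}\ge X$.
\end{proof}

\begin{theorem}\label{thm:order}
For $x,y\in\Bcal_+$ we have $T_x\ge T_y$ if and only if $x\le_L y$.
\end{theorem}

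\begin{proof}
One direction is Lemma~\ref{lem:divisors}(a). We prove the other by induction on $\ell(y)$, for all $x$ at once. Assume $T_x\ge T_y$. The case $x=1$ is trivial, so let $\s_i\le_L x$. Then $I_i\ge T_y$ by Lemma~\ref{lem:divisors}(a). Since $I_i\not\ge\Lambda$ by Lemma~\ref{lem:descent}, we have $y\ne1$. Choose $j$ with $\s_j\le_L y$. Then also $I_j\ge T_y$, and Lemma~\ref{lem:divisors}(b) gives $T_{\s_{ij}}\ge T_y$.

The braids $\s_{ij}\s_j^{-1}$ and $y\s_j^{-1}$ are positive, and $T_{\s_{ij}\s_j^{-1}}\ge T_{y\s_j^{-1}}$. By induction $\s_{ij}\s_j^{-1}\le_L y\s_j^{-1}$. Hence $\s_i\le_L\s_{ij}\le_L y$.

Now $x\s_i^{-1}$ and $y\s_i^{-1}$ are positive, and $T_{x\s_i^{-1}}\ge T_{y\s_i^{-1}}$. Induction applies once more and yields $x\le_L y$.
\end{proof}

\section{Tilting modules}

We prepare the classification with a description of $T_x$ for products of two permutations and with the reduction step.

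\medskip

Let $\Scal=\Scal_n$, with simple transpositions $s_i$ and length function $\ell$. For a reduced expression $w=s_{i_1}\cdots s_{i_\ell}$ put
\[
 \ul w:=\s_{i_1}\cdots\s_{i_\ell},\qquad I_w:=I_{i_1}\cdots I_{i_\ell}.
\]
Any two reduced expressions of $w$ are related by braid moves (Matsumoto's theorem). So $\ul w$ depends only on $w$, and by Lemma~\ref{lem:ranktwo} so does $I_w$.

\begin{proposition}\label{prop:ideals}
We have $X\cdot\ul w\cong X\Lotimes I_w$ for all $X\in\Dcal$ and $w\in\Scal$. In particular, $T_{\ul w}\cong I_w$.
\end{proposition}

\begin{proof}
We use induction on $\ell(w)$. By Lemma~\ref{lem:chain} it is enough to show $I_vI_i\ne I_v$ whenever $\ell(v)<\ell(vs_i)\le\ell(w)$. The braid $\ul v\,\s_i^{-1}$ is not positive, since otherwise $vs_i$ would be a product of $\ell(v)-1$ simple transpositions. Theorem~\ref{thm:order} therefore gives $I_i\not\ge T_{\ul v}$. By induction $T_{\ul v}\cong I_v$, so $I_vI_i\ne I_v$ by Lemma~\ref{lem:descent}.
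\end{proof}

The next observation is Geuenich's \cite[\S\,8]{Geu}.

\begin{lemma}\label{lem:product}
For $v,w\in\Scal$ we have $T_{\ul v\,\ul w}\cong I_v\otimes_\Lambda I_w\in\tilt\Lambda$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:ideals} gives $T_{\ul v\,\ul w}\cong I_v\Lotimes I_w$. For $q>0$ we have $\Tor_q^\Lambda(I_v,I_w)\cong\Tor_{q+2}^\Lambda(\Lambda/I_v,\Lambda/I_w)=0$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Every $T\in\tilt\Lambda$ is of the form $U\cdot\ul w$ with $w\in\Scal$ and $U\in\tilt\Lambda$, where $U\cong\Lambda$ or $\pd U<\pd T$.
\end{lemma}

\begin{proof}
Since $\Lambda\ge T$, we can choose $w\in\Scal$ of maximal length with $T_{\ul w}\ge T$. Put $U:=T\cdot\ul w^{-1}$. By \eqref{eq:cohomology} and Proposition~\ref{prop:ideals},
\[
 H^q(U)\cong\Hom_\Dcal(I_w,T[q]).
\]
This vanishes for $q>0$ by the choice of $w$, and for $q<0$ because $I_w$ and $T$ are modules. So $U\in\tilt\Lambda$. Let $d:=\pd U$. If $d=0$, then $U\cong\Lambda$ by Lemma~\ref{lem:projinj}.

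Let $d\ge1$ and pick $i$ with $\Ext^d_\Lambda(U,S_i)\ne0$. Then $\Hom_\Lambda(U,S_i)=0$ by Lemma~\ref{lem:top}. As $e_n\Lambda$ is a summand of $U$ by Lemma~\ref{lem:projinj}, we have $i\ne n$. Hence $I_i\ge U$ by Lemma~\ref{lem:descent}, and acting with $\ul w$ gives $T_{\s_i\ul w}\ge T$. The maximality of $w$ excludes $\ell(s_iw)>\ell(w)$. Thus $\ul w=\s_i\,\ul{s_iw}$.

Because $S_i\otimes_\Lambda I_i=I_i/I_i^2=0$, the complex $S_i\cdot\s_i$ lies in $\Dcal^{\le-1}$. Then so does $Y:=S_i\cdot\ul w$. Now
\[
 \Hom_\Dcal(T,Y[d])\cong\Ext^d_\Lambda(U,S_i)\ne0
 \qquad\text{and}\qquad Y[d]\in\Dcal^{\le-d-1}.
\]
So $T$ has no projective resolution in degrees $-d,\dots,0$. This means $\pd T>d$.
\end{proof}

It remains to name the index set. The one result we take from Garside theory is the equality
\[
 [w_-,w_+]_R=\{\ul v\,\ul w^{-1}\mid v,w\in\Scal\},
\]
see \cite[Proposition~4.3]{DG}. The map $\varphi(x):=x^{-1}w_+$ is an anti-isomorphism $(\Bcal,\le_R)\to(\Bcal,\le_L)$, since $\varphi(x)\varphi(y)^{-1}=x^{-1}y$. From $w_+=\ul v\;\ul{v^{-1}w_0}$ we get $\varphi(\ul v\,\ul w^{-1})=\ul w\;\ul{v^{-1}w_0}$. Consequently,
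\begin{equation}\label{eq:interval}
 \varphi\big([w_-,w_+]_R\big)=[1,w_+^2]_L=\{\ul v\,\ul w\mid v,w\in\Scal\}.
\end{equation}

\begin{theorem}\label{thm:main}
The map $x\mapsto T_x$ is an anti-isomorphism of posets $[1,w_+^2]_L\to\tilt\Lambda$.
\end{theorem}

\begin{proof}
By \eqref{eq:interval} and Lemma~\ref{lem:product} the map takes values in $\tilt\Lambda$. By Theorem~\ref{thm:order} we have $x\le_L y\Leftrightarrow T_x\ge T_y$, so it is also injective. Let $T\in\tilt\Lambda$. As $\pd T\le2$, Lemma~\ref{lem:reduction} gives $T\cong U\cdot\ul w$ with $\pd U\le1$. Applied to $U$, it gives $U\cong\Lambda\cdot\ul v$. Hence $T\cong T_{\ul v\,\ul w}$.
\end{proof}

Together with \eqref{eq:interval} and Lemma~\ref{lem:product}, this proves the two theorems of the introduction.

\begin{corollary}\label{cor:modules}
We have $\tilt\Lambda=\{I_v\otimes_\Lambda I_w\mid v,w\in\Scal\}$. In particular, this set is finite.
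\end{corollary}

\begin{corollary}\label{cor:poset}
The map $x\mapsto T_{x^{-1}w_+}$ is an isomorphism of posets $[w_-,w_+]_R\to\tilt\Lambda$. It sends $\ul v\,\ul w^{-1}$ to $I_w\otimes_\Lambda I_{v^{-1}w_0}$.
\end{corollary}

\begin{remark}
A single application of Lemma~\ref{lem:reduction} shows that the basic tilting modules of projective dimension at most one are the ideals $I_w$. Theorem~\ref{thm:order} shows that they are pairwise non-isomorphic and that their order is opposite to the left weak order. This is the classification of \cite{BHRR,IZ}.
\end{remark}

\begin{thebibliography}{BHRR99}

\bibitem[AI12]{AI}
T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 633--668.

\bibitem[AM17]{AM}
T.~Aihara and Y.~Mizuno, \emph{Classifying tilting complexes over preprojective algebras of Dynkin type}, Algebra Number Theory \textbf{11} (2017), 1287--1315.

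\bibitem[BT11]{BT}
C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. \textbf{351} (2011), 1005--1017.

\bibitem[BHRR99]{BHRR}
T.~Br\"ustle, L.~Hille, C.~M.~Ringel and G.~R\"ohrle, \emph{The $\Delta$-filtered modules without self-extensions for the Auslander algebra of $k[T]/\langle T^n\rangle$}, Algebr. Represent. Theory \textbf{2} (1999), 295--312.

\bibitem[BIRS09]{BIRS}
A.~B.~Buan, O.~Iyama, I.~Reiten and J.~Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. \textbf{145} (2009), 1035--1079.

\bibitem[DG17]{DG}
F.~Digne and T.~Gobet, \emph{Dual braid monoids, Mikado braids and positivity in Hecke algebras}, Math. Z. \textbf{285} (2017), 215--238.

\bibitem[Geu18]{Geu}
J.~Geuenich, \emph{Tilting modules for the Auslander algebra of $K[x]/(x^n)$}, arXiv:1803.10707; Comm. Algebra, doi:10.1080/00927872.2021.1951748.

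\bibitem[Hap87]{Hap}
D.~Happel, \emph{On the derived category of a finite-dimensional algebra}, Comment. Math. Helv. \textbf{62} (1987), 339--389.

\bibitem[HaW25]{HaW}
W.~Hara and M.~Wemyss, \emph{Spherical and semibrick classifications}, arXiv:2509.02009.

\bibitem[HiW18]{HiW}
Y.~Hirano and M.~Wemyss, \emph{Faithful actions from hyperplane arrangements}, Geom. Topol. \textbf{22} (2018), 3395--3433.

\bibitem[IR08]{IR}
O.~Iyama and I.~Reiten, \emph{Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras}, Amer. J. Math. \textbf{130} (2008), 1087--1149.

\bibitem[IZ20]{IZ}
O.~Iyama and X.~Zhang, \emph{Classifying $\tau$-tilting modules over the Auslander algebra of $K[x]/(x^n)$}, J. Math. Soc. Japan \textbf{72} (2020), 731--764; arXiv:1602.05037.

\bibitem[Sau19]{Sau}
J.~Sauter, \emph{On the tilting complexes for the Auslander algebra of the truncated polynomial ring}, arXiv:1907.04949.

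\end{thebibliography}

\end{document}
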